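\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Disjoint cycles of equal length in digraphs of polylogarithmic minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1983 that digraphs of sufficiently large minimum out-degree contain $k$ vertex-disjoint directed cycles of equal length. Alon disproved this, and Steiner showed that even large strong connectivity does not suffice.

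Our main result is that every counterexample has a huge number of different cycle lengths: if a digraph has at most $\lambda$ cycle lengths, then minimum out-degree $O(k\log^5(2k\lambda))$ forces $k$ vertex-disjoint directed cycles of equal length. In particular, minimum out-degree $O(k\log^5 n)$ suffices in every digraph of order $n$. This is optimal up to a polylogarithmic factor, also for highly connected digraphs.

More generally, polylogarithmic minimum out-degree forces any given digraph as a butterfly-minor in which all cycle lengths are multiplied by the same number. Hence it forces vertex-disjoint directed cycles whose lengths are in any prescribed ratio.
\end{abstract}

\section{Introduction}
In undirected graphs, a large minimum degree gives considerable control over the lengths of disjoint cycles. For every $k$, a graph whose minimum degree is large enough in terms of $k$ contains
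\begin{itemize}
\item $k$ vertex-disjoint cycles~\cite{corradi},
\item $k$ vertex-disjoint cycles of the same length~\cite{haggkvist,egawa,alon},
\item a subdivision of $K_k$ in which all edges are subdivided equally often~\cite{liumont}.
\end{itemize}

For digraphs, the analogue of the first statement is well understood. Thomassen~\cite{thom83} proved that large minimum out-degree forces $k$ vertex-disjoint directed cycles, and Alon~\cite{alon} showed that $64k$ suffices. Bermond and Thomassen~\cite{bt} conjectured that $2k-1$ is enough. This was recently proved asymptotically by Bang-Jensen, Wang and Wang~\cite{bww}, and for all large $k$ by Ai and Yi~\cite{aiyi}. One can also ask for cycles of pairwise \emph{distinct} lengths, as proposed by Lichiardopol~\cite{lich}. Steiner~\cite{steiner} found such cycles in digraphs of large strong connectivity, and Albrechtsen and Steiner~\cite{albrechtsen} found them in all digraphs of large minimum out-degree.

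Equal lengths behave differently. The analogue of the second statement was proposed by Thomassen.

\begin{conjecture}[cf.~\cite{thom83}]\label{con:thomassen}
For every $k$, all digraphs of sufficiently large minimum out-degree contain $k$ vertex-disjoint directed cycles of the same length.
\end{conjecture}

Alon~\cite{alon} refuted Conjecture~\ref{con:thomassen} already for $k=2$, and Steiner~\cite{steiner} gave counterexamples of arbitrarily large strong connectivity. Both constructions rely on sets of integers with distinct subset sums, so the number of cycle lengths is at least exponential in the degree. This raises the question of whether such growth is necessary.

The only positive bounds we are aware of come from the pigeonhole principle. Combined with Alon's theorem, it shows that minimum out-degree $O(k\lambda)$ suffices in digraphs with $\lambda$ different cycle lengths, and that $O(\sqrt{kn})$ suffices in digraphs of order $n$.

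\paragraph{Our results.}
We replace these polynomial bounds by polylogarithmic ones. Our main result makes no assumption on the order of the digraph. Throughout, $\log$ denotes the binary logarithm.

\begin{theorem}\label{thm:equal}
There is an absolute constant $C$ such that the following holds for all $k,\lambda\in\mathbb N$. If the directed cycles of a digraph $D$ have at most $\lambda$ different lengths and
\[
\delta^+(D)\ge Ck\log^5(2k\lambda),
\]
then $D$ contains $k$ vertex-disjoint directed cycles of the same length.
\end{theorem}

Thus, for fixed $k$, a digraph of minimum out-degree $d$ either satisfies the conclusion of Conjecture~\ref{con:thomassen} or has $2^{\Omega(d^{1/5})}$ different cycle lengths.

Our second result is a directed counterpart of the theorem of Liu and Montgomery~\cite{liumont} on balanced subdivisions. It uses \emph{weighted minors}, which are butterfly-minors whose arcs remember the lengths of the paths they stand for (Definition~\ref{def:minor}).

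\begin{theorem}\label{thm:dilate}
There is an absolute constant $C$ such that the following holds. Let $F$ be a digraph with $m\ge1$ arcs and no isolated vertices, in which every vertex is incident with at most $\Delta$ arcs. Let $D$ be a digraph of order $n\ge2$ with
\[
\delta^+(D)\ge C\Delta^3m\log^5 n .
\]
Then there are an integer $L$ and a weighted minor of $D$ isomorphic to $F$ in which, for all $j$, every directed cycle with $j$ arcs has weight $jL$.
\end{theorem}

Taking for $F$ a disjoint union of directed cycles gives the following.

\begin{corollary}\label{cor:ratio}
There is an absolute constant $C$ such that for all $c_1,\ldots,c_k\in\mathbb N$, every digraph $D$ of order $n\ge 2$ with $\delta^+(D)\ge C(c_1+\cdots+c_k)\log^5n$ contains vertex-disjoint directed cycles of lengths $c_1L,\ldots,c_kL$ for some $L\in\mathbb N$.
\end{corollary}

For instance, minimum out-degree $O(k\log^5n)$ forces $k$ disjoint directed cycles of equal length, and $O(k^2\log^5n)$ forces $k$ disjoint directed cycles whose lengths form a non-constant arithmetic progression. A variation of the constructions of Alon and Steiner shows that a logarithmic term is needed, whichever ratio is prescribed.

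\begin{proposition}\label{prop:lower}
Let $m\in\mathbb N$.
\begin{enumerate}[label=(\roman*)]
\item For every $k\ge2$, some strongly $(k-1)m$-connected digraph of order at most $k^{4m}$ has no $k$ vertex-disjoint directed cycles of the same length.
\item For all $c_1,c_2,M\in\mathbb N$ with $M>\max\{c_1,c_2\}$, some strongly $m$-connected digraph of order at most $M^{4m}$ has no two vertex-disjoint directed cycles with lengths in the ratio $c_1:c_2$.
\end{enumerate}
\end{proposition}

So for $k\ge2$ and $n\ge k^4$, the minimum out-degree which forces $k$ disjoint directed cycles of equal length in all digraphs of order at most $n$ lies between $\Omega(k\log n/\log k)$ and $O(k\log^5n)$. We do not determine the correct power of the logarithm.

The proofs first reduce the problem to a complete digraph with unknown arc-weights. There we show that a random walk of suitable length forgets its ends: up to a shift of the form $\varphi(y)-\varphi(x)$, the distribution of its weight is nearly the same for most pairs $x,y$ of ends. These shifts cancel along cycles. A Fourier estimate then shows that walks of a suitably chosen weight are spread out enough to be chosen disjointly.

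\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:proofs} proves the positive results. In Subsection~\ref{sec:few} we reduce digraphs with few cycle lengths to small minors, in Subsection~\ref{sec:kt} we find a large complete minor, and in Subsection~\ref{sec:complete} we treat weighted complete digraphs. These steps are combined in Subsection~\ref{sec:final}. Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conc} states a conjecture.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{Notation.}
We write $\mathbb N=\{1,2,\ldots\}$ and $[t]=\{1,\ldots,t\}$. Digraphs are finite and non-empty and have no parallel arcs, but may have digons. They have no loops, except for the weighted digraphs defined below. Paths, walks and cycles are directed, and disjoint means vertex-disjoint. We write $\delta^+(D)$ for the minimum out-degree of $D$ and $N^-(v)$ for the set of in-neighbors of $v$. A digraph is \emph{complete} if every ordered pair of distinct vertices is an arc. An \emph{in-arborescence} is a rooted tree with all arcs directed towards the root.

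For $f:\Z\to\mathbb R$ we put $\|f\|^2=\sum_zf(z)^2$, and we define the shift $\tau_sf$ by $(\tau_sf)(z)=f(z-s)$. For a complex square matrix $M$, we denote the operator norm by $\|M\|_{\rm op}$, the Frobenius norm by $\|M\|_{\rm F}$ and the spectral radius by $\rho(M)$.

A \emph{weighted digraph} has a weight $w(u,v)\in\mathbb N$ on each arc and may have one loop at each vertex. A loop counts as a cycle, and it makes its vertex an in- and out-neighbor of itself. The weight of a walk is the sum of the weights of its arcs. An unweighted digraph is given weight $1$ on every arc.

\begin{definition}\label{def:minor}
An arc $(u,v)$ with $u\ne v$ in a weighted digraph is \emph{contractible} if no vertex $a\ne u$ has arcs to both $u$ and $v$. To \emph{contract} it, we replace each arc $(a,u)$ with $a\ne u$ by an arc $(a,v)$ of weight $w(a,u)+w(u,v)$, and then delete $u$. A \emph{weighted minor} is obtained by a sequence of vertex-deletions, arc-deletions and such contractions.
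\end{definition}

Apart from the treatment of loops, this amounts to deleting the other arcs leaving $u$ and then performing a butterfly-contraction. Note that a contraction preserves the out-degree of every remaining vertex.

\begin{observation}\label{obs:lift}
Let $H$ be a weighted minor of $G$. To each cycle of $H$ one can assign a cycle of $G$ of the same weight, such that disjoint cycles are assigned disjoint cycles. In particular, $H$ has at most as many different cycle weights as $G$.
\end{observation}
\begin{proof}
It suffices to consider the contraction of one arc $(u,v)$. All new arcs enter $v$, so a family of disjoint cycles uses at most one of them. Replace such an arc $(a,v)$ by $(a,u)$ and $(u,v)$.
\end{proof}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}[cf.~\cite{alonspencer}]\label{lem:lll}
Consider finitely many events of probability at most $p$, each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.
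\end{lemma}

We also need a bound on powers of a matrix which does not depend on its dimension. Estimates of this kind are classical, see~\cite{gil}, and we include a proof.

\begin{lemma}\label{lem:matrix}
If $\|M\|_{\rm F}\le1$, then $\|M^j\|_{\rm op}\le e^{50}\max\{\rho(M),0.9\}^j$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Put $\rho=\rho(M)$. By Schur's theorem we may assume that $M$ is upper triangular and that its first diagonal entry $\zeta$ satisfies $|\zeta|=\rho$.

Suppose first that $\rho\ge0.8$. Write $M=\left(\begin{smallmatrix}\zeta&u\\0&R\end{smallmatrix}\right)$. Then $u$ and $R$ have Frobenius norm at most $0.6$. The non-zero blocks of $M^j$ are $\zeta^j$, $R^j$ and $u\sum_{i=0}^{j-1}\zeta^{j-1-i}R^i$. Hence
\[
\|M^j\|_{\rm op}\le\rho^j+0.6^j+0.6\rho^{j-1}\sum_{i\ge0}(3/4)^i\le5\rho^j .
\]

Now suppose that $\rho<0.8$. Let $B$ be the strictly upper triangular matrix formed by the absolute values of the entries of $M$ above the diagonal. Let $\beta_a$ be the squared norm of row $a$ of $B$, so that $\sum_a\beta_a\le1$. By Cauchy--Schwarz, the squared norm of row $a$ of $B^{i+1}$ is at most $\beta_a$ times the sum of the squared norms of the rows $b>a$ of $B^i$. Induction gives, for $i\ge1$,
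\[
\|B^i\|_{\rm F}^2\le\sum_{a_1<\cdots<a_i}\beta_{a_1}\cdots\beta_{a_i}\le\frac1{i!}\le e^{100}100^{-i}.
\]
The entries of $M^j$ are bounded in absolute value by those of $(0.8I+B)^j$. Therefore
\[
\|M^j\|_{\rm op}\le\sum_{i=0}^j\binom ji0.8^{j-i}e^{50}10^{-i}=e^{50}0.9^j.\qedhere
\]
\end{proof}

\section{Finding Disjoint Cycles of Equal Length}\label{sec:proofs}
Theorem~\ref{thm:dilate} will follow from Subsections~\ref{sec:kt} and~\ref{sec:complete}. For Theorem~\ref{thm:equal} we first have to bound the order of the digraph.

\subsection{Digraphs with Few Cycle Lengths}\label{sec:few}
The next lemma is a weighted form of the contraction argument of Thomassen~\cite{thom83} and Alon~\cite{alon}. Loops are used in a similar way in~\cite{aiyi}.

\begin{lemma}\label{lem:kernel}
Let $k,\lambda,d\in\mathbb N$ with $d\ge2$. Let $D$ be a digraph with $\delta^+(D)\ge d$ and at most $\lambda$ different cycle lengths. Then $D$ contains $k$ disjoint cycles of the same length, or it has a loopless weighted minor of order at most $4d^2k\lambda$ and minimum out-degree at least $d-1$.
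\end{lemma}
\begin{proof}
Among the weighted minors of $D$ in which all out-degrees equal $d$, let $H$ have the fewest vertices. By minimality, $H$ has no contractible arc and no vertex of in-degree $0$.

We claim that for every vertex $v$ there is a cycle $C_v$ with $V(C_v)\subseteq N^-(v)$. If $v$ has a loop, take this loop. Otherwise let $u\in N^-(v)$. Since $(u,v)$ is not contractible, $u$ has an in-neighbor in $N^-(v)$. So $H[N^-(v)]$ has minimum in-degree at least $1$ and contains a cycle.

At least half of the vertices $v$ have in-degree at most $2d$. Every vertex lies in exactly $d$ in-neighborhoods, so for such a vertex $v$ the cycle $C_v$ meets $C_{v'}$ for at most $2d^2$ vertices $v'$, including $v$ itself. A greedy choice thus yields at least $|V(H)|/(4d^2)$ disjoint cycles.

If $|V(H)|>4d^2k\lambda$, then $k$ of these cycles have the same weight, and Observation~\ref{obs:lift} gives the first outcome. Otherwise, deleting the loops of $H$ gives the second.
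\end{proof}

\subsection{Finding a Large Complete Minor}\label{sec:kt}
Thomassen's digraphs without even cycles~\cite{thom85} show that constant minimum out-degree does not force large complete minors. K\"uhn, Osthus and Young~\cite{koy} found complete subdivisions in dense digraphs. We need a statement for polylogarithmic degree.

The proof passes to a smallest subdigraph satisfying a degree condition, in the spirit of the expanders of Koml\'os and Szemer\'edi~\cite{ks}. It then colors the vertices at random, as Alon and Linial~\cite{alonlinial} do, and merges trees in logarithmically many rounds, as in Bor\r{u}vka's algorithm.

\begin{lemma}\label{lem:clique}
Let $t\in\mathbb N$ and let $G$ be a loopless weighted digraph of order $n\ge2$ with $\delta^+(G)\ge30t\log^3n$. Then $G$ has a weighted minor which is a complete digraph of order $t$.
\end{lemma}
\begin{proof}
Put $R=\lceil\log n\rceil+1$, $q=tR$ and $b=\lceil q\ln(2qn)\rceil$. Since $t\le n$ and $R\le3\log n$, we have $\ln(2qn)\le\ln(6n^3)\le4\log n$. Hence $b\le15t\log^2n$ and $\delta^+(G)\ge b(1+\log n)$. Let $X$ be a smallest non-empty vertex set with
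\[
\delta^+(G[X])\ge b(1+\log|X|).
\]
If $Y\subseteq X$ is non-empty and $|Y|\le|X|/2$, then some vertex of $Y$ has fewer than $b(1+\log|Y|)\le b\log|X|$ out-neighbors in $Y$. This vertex has more than $b$ out-neighbors in $X\setminus Y$. Removing such vertices one at a time, we obtain the following.
\begin{itemize}
\item[$(*)$] For every $U\subseteq X$ with $|U|\ge|X|/2$, the set $X\setminus U$ can be ordered so that each of its vertices has at least $b$ out-neighbors which lie in $U$ or come earlier in the order.
\end{itemize}

Color the vertices of $X$ independently and uniformly with the $q$ colors in $[t]\times[R]$. Fix $i\in[t]$, and let $W_r$ be the set of vertices with a color in $\{i\}\times[r]$. Call $Z\subseteq W_r$ \emph{$r$-absorbing} if every $x\in X$ is the first vertex of a walk of positive length which ends in $Z$ and whose later vertices all lie in $W_r$. We construct $r$-absorbing sets $Z_r$ for $r=1,\ldots,R$, where $Z_r$ depends only on $W_1,\ldots,W_r$.

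Every vertex of $X$ has at least $b$ out-neighbors in $X$. So, except with probability at most $ne^{-b/q}$, the set $Z_1:=W_1$ is $1$-absorbing.

Suppose that $r<R$ and that $Z_r$ has been found. Assign to each $x\in X$ the last vertex of a walk as in the definition. Let $Z_{r+1}$ consist of the $\lceil|Z_r|/2\rceil$ vertices of $Z_r$ which are assigned most often, and let $U$ be the set of vertices assigned to $Z_{r+1}$. Then $|U|\ge|X|/2$. Fix an order as in $(*)$, together with $b$ corresponding out-neighbors for each vertex of $X\setminus U$. All these choices can be made depending only on $W_1,\ldots,W_r$.

Conditionally on these sets, the vertices of $X\setminus W_r$ belong to $W_{r+1}$ independently, each with probability at least $1/q$. So, except with probability at most $ne^{-b/q}$, each vertex of $X\setminus U$ has an out-neighbor in $W_{r+1}$ which lies in $U$ or comes earlier. In this case, induction along the order shows that $Z_{r+1}$ is $(r+1)$-absorbing.

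The total probability of failure, over all $i$ and $r$, is at most $qne^{-b/q}\le1/2$. Fix a coloring without failure. Since $|Z_1|\le n\le2^{R-1}$, the set $Z_R$ constructed for $i$ consists of a single vertex $z_i$. Let $T_i$ be an in-arborescence in $G[W_R]$ with root $z_i$ which spans all vertices that can reach $z_i$ in $G[W_R]$. Then $T_1,\ldots,T_t$ are disjoint, and every vertex of $X$ has an out-neighbor in each of them.

Keep only these arborescences and, for all $i\ne j$, one arc from $z_j$ to $T_i$. Now every vertex has at most one out-neighbor in each $T_i$. Hence the arcs of the arborescences are contractible, and this remains true as we contract them one by one. The result is a complete digraph on $z_1,\ldots,z_t$.
\end{proof}

\subsection{Weighted Complete Digraphs}\label{sec:complete}
The following lemma is the core of the paper.

\begin{lemma}\label{lem:balanced}
There is an absolute constant $C_0$ with the following property. Let $F$, $m$ and $\Delta$ be as in Theorem~\ref{thm:dilate}. Let $G$ be a loopless weighted complete digraph with at most $\lambda$ different cycle weights and order
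\[
t\ge C_0\Delta^3m\log^2(2\lambda).
\]
Then there are $L\in\Z$, a function $\varphi:V(G)\to\Z$ and a subdivision of $F$ in $G$, in which every subdivision-path from a branch vertex $x$ to a branch vertex $y$ has weight $L+\varphi(y)-\varphi(x)$.
\end{lemma}

We first fix some notation. Extend the weights by $w(v,v):=0$. For $x,y\in V(G)$ and $\ell\ge1$, the \emph{random $\ell$-walk from $x$ to $y$} is the sequence $X_0=x,X_1,\ldots,X_{\ell-1},X_\ell=y$, whose inner vertices $X_1,\ldots,X_{\ell-1}$ are independent and uniform in $V(G)$. Its weight is $S=\sum_{i=1}^\ell w(X_{i-1},X_i)$. Let $p^\ell_{xy}:\Z\to[0,1]$ be the distribution of $S$, and put
\[
N_\ell:=\E_{x,y}\|p^\ell_{xy}\|^2\le1.
\]
Here and below, expectations and variances over vertices refer to independent uniform choices.

The first auxiliary lemma says that if $N_\ell$ has stopped decreasing, then the ends of the walk affect its weight essentially only through a potential.

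\begin{lemma}\label{lem:potential}
For every $\ell\ge1$ there is $\varphi:V(G)\to\Z$ such that the functions $f_{xy}:=\tau_{\varphi(x)-\varphi(y)}p^\ell_{xy}$ satisfy
\[
\sum_{L\in\Z}\Var_{x,y}f_{xy}(L)\le16(N_\ell-N_{\ell+2}).
\]
\end{lemma}
\begin{proof}
Write $p=p^\ell$ and $g=p^{\ell+2}$. Conditioning on two inner vertices of the random $(\ell+2)$-walk in two different ways gives
\[
g_{ab}=\E_{c,c'}\,\tau_{w(a,c)+w(c',b)}p_{cc'}=\E_{c,c'}\,\tau_{w(a,c)+w(c,c')}p_{c'b}.
\]
For random functions $f,f'$, write $f\sim f'$ if $\E\|f-f'\|^2\le N_\ell-N_{\ell+2}$. Shifts preserve norms, and the variance is the second moment minus the squared mean. So for independent uniform vertices $a,b,c,c'$ we have
\begin{align}
\tau_{w(a,c)+w(c',b)}p_{cc'}&\sim g_{ab},\label{eq:one}\\
\tau_{w(a,c)+w(c,c')}p_{c'b}&\sim g_{ab}.\label{eq:two}
\end{align}
The relation $\sim$ is preserved if both sides are shifted by the same random amount.

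Let $a,b,c,c',u,x,y$ be independent uniform vertices. Put $\eta=w(a,y)+w(y,b)$ and $s=w(c',b)-w(c',u)$. Then
\[
\tau_{w(a,x)-w(a,y)}p_{xy}\ \sim\ \tau_{-\eta}g_{ab}\ \sim\ \tau_{-\eta+w(a,c)+w(c',b)}p_{cc'}\ \sim\ \tau_{s-\eta}g_{au}\ \sim\ \tau_sp_{bu}.
\]
The first three steps are~\eqref{eq:one} for the vertex sequences $(a,x,y,b)$, $(a,c,c',b)$ and $(a,c,c',u)$. The last step is~\eqref{eq:two} for $(a,y,b,u)$. By the triangle inequality, the expected squared distance between the two ends of this chain is at most $16(N_\ell-N_{\ell+2})$.

Fix $a,b,c,c',u$ such that this bound holds for the expectation over $x$ and $y$ alone, and define $\varphi(v):=w(a,v)$. The left end of the chain is now $f_{xy}$, while the right end does not depend on $x$ or $y$. Since the mean minimizes the expected squared distance, the lemma follows.
\end{proof}

The second auxiliary lemma says that fixing two inner vertices does not make the weight much more concentrated. The constant must not depend on the positions of these vertices, and this is where Lemma~\ref{lem:matrix} is needed.

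\begin{lemma}\label{lem:pin}
Let $K:=(2e^{50})^6$, let $\ell\ge3$ and let $x,y\in V(G)$. Let $p'$ be the distribution of the weight of the random $\ell$-walk from $x$ to $y$, conditioned on the values of one or two of its inner vertices. Then $\|p'\|^2\le K(N_\ell+0.81^\ell)$.
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$, let $M_\theta$ be the $t\times t$ matrix with entries $M_\theta(a,b)=t^{-1}e^{2\pi i\theta w(a,b)}$. Then $\|M_\theta\|_{\rm F}=1$, and the Fourier transform of $p^j_{ab}$ is
\[
\widehat p^{\,j}_{ab}(\theta):=\sum_zp^j_{ab}(z)e^{2\pi i\theta z}=t\,M_\theta^j(a,b).
\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
N_\ell=\int_0^1\|M_\theta^\ell\|_{\rm F}^2\,d\theta\ge\int_0^1\rho(M_\theta)^{2\ell}\,d\theta .
\end{equation}

Put $r(\theta)=\max\{\rho(M_\theta),0.9\}$. Every row and every column of $M_\theta$ has norm $t^{-1/2}$. So for $j\ge2$ and all $a,b$, Lemma~\ref{lem:matrix} gives
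\[
|\widehat p^{\,j}_{ab}(\theta)|\le\|M_\theta^{j-2}\|_{\rm op}\le2e^{50}r(\theta)^j .
\]
The bound $|\widehat p^{\,j}_{ab}(\theta)|\le2e^{50}r(\theta)^j$ also holds for $j=1$, when the left side equals $1$.

The conditioning cuts the walk into at most three independent random walks, whose numbers of steps add up to $\ell$. Hence $|\widehat{p'}(\theta)|\le(2e^{50})^3r(\theta)^\ell$. We have $r(\theta)^{2\ell}\le\rho(M_\theta)^{2\ell}+0.81^\ell$, so the claim follows from Parseval's identity and~\eqref{eq:parseval}.
\end{proof}

We now choose a weight $L$ for which most pairs of vertices are joined by a well-spread family of paths. Bounding degenerate walks through second moments is reminiscent of Janzer's method for homomorphic cycles~\cite{janzer}. The expected overlap of two random paths was also used in the recent proof of Mader's conjecture~\cite{mader}.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
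Put
\[
\gamma=\frac1{10^5\Delta},\qquad \ell_0=\lceil4\log(4\lambda)\rceil+3,\qquad h=\lceil\gamma^{-1}\ln(4\lambda)\rceil+1,\qquad \ell_1=\ell_0+2h,
\]
and $K'=12800K$. Since $\ell_1=O(\Delta\log(2\lambda))$, we may choose $C_0$ so that
\begin{equation}\label{eq:t}
t\ge32K'\Delta m\,\ell_1^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: Choosing the number of steps.}
Let $j\le\ell_1$. For uniform $x$ and $y$, the random $j$-walk from $x$ to $y$ is a path with probability at least $1-\binom{j+1}2/t\ge1/2$. For fixed $x\ne y$, the paths from $x$ to $y$ have at most $\lambda$ different weights, because the arc $(y,x)$ completes each of them to a cycle. By Cauchy--Schwarz,
\[
\frac12\le\E_{x,y}\sqrt\lambda\,\|p^j_{xy}\|\le\sqrt{\lambda N_j}.
\]
Thus $N_j\ge1/(4\lambda)$ for all $j\le\ell_1$. As $(1-\gamma)^h<1/(4\lambda)$, some $\ell\in\{\ell_0,\ell_0+2,\ldots,\ell_1-2\}$ satisfies $N_{\ell+2}\ge(1-\gamma)N_\ell$. Fix this $\ell$ and write $N=N_\ell$. By the choice of $\ell_0$ we have $0.81^\ell\le1/(4\lambda)\le N$.

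\medskip\noindent\textbf{Step 2: Choosing the weight.}
Take $\varphi$ and $f_{xy}$ from Lemma~\ref{lem:potential}, and put $\mu=\E_{x,y}f_{xy}$. Then
\begin{equation}\label{eq:var}
\sum_L\Var_{x,y}f_{xy}(L)\le16\gamma N,\qquad \|\mu\|^2=N-\sum_L\Var_{x,y}f_{xy}(L)\ge N/2 .
\end{equation}
For the random $\ell$-walk from $x$ to $y$, let $\mathcal E_L$ be the event that $S=L+\varphi(y)-\varphi(x)$. Its probability is $f_{xy}(L)$. Define
\[
A_{xy}(L)=\E_{i,v}\,\PP(\mathcal E_L\mid X_i=v)^2,\qquad B_{xy}(L)=\E_{i<j,\,v}\,\PP(\mathcal E_L\mid X_i=X_j=v)^2,
\]
where $v$ is a uniform vertex and the indices are uniform among the inner positions. Lemma~\ref{lem:pin} gives $\sum_L(A_{xy}(L)+B_{xy}(L))\le4KN$ for all $x,y$. Together with~\eqref{eq:var}, this yields
\[
\sum_L\left(\frac{\Var_{x,y}f_{xy}(L)}{16\gamma}+\frac{\E_{x,y}\big(A_{xy}(L)+B_{xy}(L)\big)}{4K}\right)\le2N\le4\sum_L\mu(L)^2 .
\]
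So there is an $L$ with $\mu(L)>0$ whose term on the left is at most $4\mu(L)^2$. Fix this $L$ and omit it from the notation from now on. We have
\[
\Var_{x,y}f_{xy}\le64\gamma\mu^2\qquad\text{and}\qquad\E_{x,y}(A_{xy}+B_{xy})\le16K\mu^2 .
\]
Call an ordered pair $(x,y)$ \emph{good} if $f_{xy}\ge\mu/2$ and $A_{xy}+B_{xy}\le3200K\Delta\mu^2$. By the inequalities of Chebyshev and Markov, the proportion of pairs which are not good is at most $256\gamma+1/(200\Delta)\le1/(100\Delta)$. Every good pair satisfies
\begin{equation}\label{eq:good}
f_{xy}>0\qquad\text{and}\qquad A_{xy}+B_{xy}\le K'\Delta f_{xy}^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Choosing the branch vertices.}
Call two distinct vertices $x,y$ \emph{incompatible} if $(x,y)$ or $(y,x)$ is not good. There are at most $t^2/(100\Delta)$ such unordered pairs. Hence at most $0.16t$ vertices are incompatible with more than $t/(8\Delta)$ others, and we discard these vertices.

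The digraph $F$ has at most $2m$ vertices. We map them one by one to distinct remaining vertices of $G$, so that adjacent vertices of $F$ have compatible images. This is possible because at each step at most $0.16t+t/8+2m<t$ vertices are excluded. Let $Q$ be the set of images.

\medskip\noindent\textbf{Step 4: Choosing the paths.}
Put $\kappa=K'\Delta\ell^2/t$. By~\eqref{eq:t} we have $\kappa\le1/(32m)$. Let $(x,y)$ be the image of an arc of $F$, and condition the random $\ell$-walk from $x$ to $y$ on $\mathcal E$. The expected number of inner visits to a vertex $v$ is then
\[
\alpha_{xy}(v)=\sum_{i=1}^{\ell-1}\frac{\PP(\mathcal E\mid X_i=v)}{t\,f_{xy}} .
\]
By Cauchy--Schwarz and~\eqref{eq:good},
\begin{equation}\label{eq:overlap}
\sum_v\alpha_{xy}(v)^2\le\frac{\ell^2A_{xy}}{t\,f_{xy}^2}\le\kappa .
\end{equation}
In particular, some inner vertex lies in $Q$ with probability at most $\sum_{v\in Q}\alpha_{xy}(v)\le\sqrt{2m\kappa}\le1/4$. Similarly, two inner vertices coincide with probability at most
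\[
\sum_{i<j}\sum_v\frac{\PP(\mathcal E\mid X_i=X_j=v)}{t^2f_{xy}}\le\frac{\ell^2\sqrt{B_{xy}}}{t\,f_{xy}}\le\kappa\le\frac14 .
\]
Condition further on neither of these two events occurring. We obtain a random path $P_{xy}$ from $x$ to $y$ of weight $L+\varphi(y)-\varphi(x)$ with no inner vertex in $Q$. Each vertex $v$ is an inner vertex of $P_{xy}$ with probability at most $2\alpha_{xy}(v)$.

Choose these $m$ paths independently. By~\eqref{eq:overlap} and Cauchy--Schwarz, any two of them share an inner vertex with probability at most $4\kappa\le1/(8m)$. This event is mutually independent of the corresponding events for all pairs involving neither of the two paths, and so of all but at most $2m$ others. By Lemma~\ref{lem:lll}, the paths can be chosen internally disjoint. They then form the required subdivision.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:equal} and Theorem~\ref{thm:dilate}}\label{sec:final}

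\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Put $\Lambda=\log(2k\lambda)\ge1$ and $d=\lceil Ck\Lambda^5\rceil$, where $C\ge2$ is a large constant. By Lemma~\ref{lem:kernel}, we may assume that $D$ has a loopless weighted minor $H$ with $\delta^+(H)\ge d-1$ and order $n'\le4d^2k\lambda$. Since $\log d\le\log C+6\Lambda$, we have $\log n'\le(15+2\log C)\Lambda$.

Let $t=\lceil16C_0k\Lambda^2\rceil$. If $C$ is large enough in terms of $C_0$, then $d-1\ge30t\log^3n'$. By Lemma~\ref{lem:clique}, $H$ has a weighted minor $G$ which is a complete digraph of order $t$. By Observation~\ref{obs:lift}, $G$ has at most $\lambda$ different cycle weights.

Apply Lemma~\ref{lem:balanced} to $G$, where $F$ consists of $k$ disjoint digons, so that $m=2k$ and $\Delta=2$. The values of $\varphi$ cancel on each subdivided digon. Hence $G$ has $k$ disjoint cycles of weight $2L$, and by Observation~\ref{obs:lift}, $D$ has $k$ disjoint cycles of length $2L$.
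\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilate}]
Let $t=\lceil C_0\Delta^3m\log^2(2n)\rceil$. If $C$ is large enough, then $\delta^+(D)\ge30t\log^3n$. By Lemma~\ref{lem:clique}, $D$ has a weighted minor $G$ which is a complete digraph of order $t$. It has at most $n$ different cycle weights, so Lemma~\ref{lem:balanced} provides $L$, $\varphi$ and a subdivision of $F$ in $G$.

Delete everything outside this subdivision, and contract the arcs leaving subdivision vertices. This gives a weighted minor isomorphic to $F$ in which every arc $(x,y)$ has weight $L+\varphi(y)-\varphi(x)$. Summing along a cycle with $j$ arcs gives $jL$.
\end{proof}

Corollary~\ref{cor:ratio} follows from Observation~\ref{obs:lift} and Theorem~\ref{thm:dilate}, applied to the disjoint union of cycles of lengths $2c_1,\ldots,2c_k$.

\section{Highly Connected Digraphs Avoiding Prescribed Lengths}\label{sec:lower}
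The layered digraphs below follow those of Alon~\cite{alon} and Steiner~\cite{steiner}. Because we only have to exclude vertex-disjoint cycles, we can attach the subset-sum labels to vertices instead of arcs. This gives connectivity logarithmic in the order.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $1\le r<M$ be integers, and put $t=rm$ and $J=M^{2m}$. Take disjoint layers $V_1,\ldots,V_{2J}$ of size $t$, with all arcs from $V_j$ to $V_{j-1}$ for $2\le j\le2J$.

Call the vertices of $V_1\cup V_{2J}$ \emph{gates}. Give each gate $v$ an exponent $i(v)\in\{0,\ldots,2m-1\}$, using each exponent exactly $r$ times. Put $\omega(v)=J+M^{i(v)}$, so that $J<\omega(v)\le3J/2$. For $v\in V_1$, add all arcs from $v$ to $V_{\omega(v)}$. For $v\in V_{2J}$, add all arcs from $V_{2J+1-\omega(v)}$ to $v$. The resulting digraph has order $2rmM^{2m}\le M^{4m}$.

We check that it is strongly $t$-connected. After fewer than $t$ vertices are deleted, every layer is still non-empty. From any vertex we can descend to $V_1$ and then move to a layer of index greater than $J$. From there we can descend to any vertex in a layer of index at most $J$. This allows us to enter any remaining vertex of $V_{2J}$, and then to descend to any remaining vertex.

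Each arc added for a gate $v$ raises the layer index by $\omega(v)-1$, while all other arcs lower it by $1$. A cycle uses exactly one arc added for $v$ if it contains $v$, and none otherwise. Hence every cycle contains a gate, and its length is the sum of $\omega(v)$ over its gates.

Consider a family of disjoint cycles, and let $i$ be the smallest exponent of a gate on any of them. The length of a cycle in the family is congruent to $aM^i$ modulo $M^{i+1}$, where $a$ is the number of its gates of exponent $i$. These numbers $a$ sum to at least $1$ and at most $r$.

For (i), take $M=k$ and $r=k-1$. If $k$ disjoint cycles had the same length, their numbers $a$ would be congruent modulo $k$, and hence equal. Their sum would then be a positive multiple of $k$, which exceeds $r$.

For (ii), take $r=1$. Of two disjoint cycles, one has $a=1$ and the other has $a=0$. If their lengths were in the ratio $c_1:c_2$, then $M$ would divide $c_1$ or $c_2$, which is impossible.
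\end{proof}

\section{Conclusion}\label{sec:conc}
Distinct lengths can be forced by a constant minimum out-degree~\cite{albrechtsen}. We have shown that for equal lengths, or lengths in any prescribed ratio, the required degree is $(\log n)^{\Theta(1)}$. Our upper bounds lose three logarithmic factors in Lemma~\ref{lem:clique} and two in Lemma~\ref{lem:balanced}, and we expect the lower bound to be closer to the truth. In other words, we expect that subset-sum constructions are essentially the smallest counterexamples to Thomassen's conjecture.

\begin{conjecture}
For every $k\in\mathbb N$ there is $c_k>0$ such that, for all $d\in\mathbb N$, every digraph of minimum out-degree at least $d$ contains $k$ vertex-disjoint directed cycles of the same length or has at least $\lfloor2^{c_kd}\rfloor$ different cycle lengths.
\end{conjecture}

\end{document}
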